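\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Fact}[theo]{Fact}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the scaling limit for local times and return times of a randomly biased walk on a Galton-Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

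\begin{document}
\maketitle

\begin{abstract}
A.~Kagan proved that, in the (sub-)diffusive regime, the rescaled local time and return times at the root of a randomly biased walk on a Galton-Watson tree converge to the running maximum and the passage times of a stable Lévy process. We give a short proof of these functional limit theorems, quenched and annealed, with the same assumptions and constants. We test the recursion satisfied by the Laplace transform of one excursion against a function built from a perpetuity. This gives an exact identity, from which all three regimes follow by dominated convergence.
\end{abstract}

\noindent\textbf{MSC2020:} 60K37, 60J80, 60F17.\\
\textbf{Keywords:} randomly biased random walks, Galton-Watson trees, local times, return times, perpetuities.

\section{Introduction}

\subsection{Random walk on a Galton-Watson marked tree}

Let $\mathcal P$ be a random finite sequence of real numbers, whose length $N$ has mean larger than $1$. Under a probability $\Pb$, the environment $\Env=(\T,(V(x);x\in\T))$ is the branching random walk generated by $\mathcal P$: the root $e$ has potential $V(e)=0$, and the displacements of the children of each vertex form an independent copy of $\mathcal P$. We write $\Pb^*$ for $\Pb$ conditioned on the survival of $\T$. The generation of a vertex $x$ is $|x|$, its parent is $x^*$, and $z<x$ means that $z$ is a strict ancestor of $x$. An extra vertex $e^*$ serves as the parent of $e$. Throughout the paper,
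\[
w_x:=\ee^{-V(x)},\qquad \psi(t):=\log\Eb\Big[\sum_{|x|=1}w_x^t\Big],\qquad W_n:=\sum_{|x|=n}w_x .
\]

Under the quenched probability $\P^\Env$, the walk $\X=(X_j)_{j\ge0}$ starts at $e$. From $x\in\T$, it moves to $x^*$ or to a child $y$ of $x$, with probabilities proportional to $w_x$ and $w_y$ respectively. From $e^*$, it moves to $e$. Averaging $\P^\Env$ under $\Pb$ and $\Pb^*$ gives the annealed probabilities $\P$ and $\P^*$. The model goes back to R.~Lyons and R.~Pemantle \cite{LP}. By their criterion, completed by G.~Faraud \cite{Far}, $\X$ is almost surely recurrent under the assumptions below.

\subsection{Main results}

Our hypotheses are those of A.~Kagan \cite{Kag}.

\begin{Ass}\label{A1}
$\inf_{t\in[0,1]}\psi(t)=\psi(1)=0$ and $\psi'(1)<0$.
\end{Ass}

\begin{Ass}\label{A2}
$\mathcal P$ is non-lattice: there is no $d>0$ such that almost surely all its terms lie in $d\mathbb Z$.
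\end{Ass}

\noindent Set $\kappa:=\inf\{t>1;\ \psi(t)=0\}$, which we suppose finite, and $\gamma:=\kappa\wedge2$.

\begin{Ass}\label{A3}
$\psi$ is finite on a neighbourhood of $[1,\kappa]$ and $\Eb[W_1^\gamma]<\infty$. If $\kappa\le2$, then also $\Eb[\sum_{|x|=1}w_x^\kappa\log^+w_x]<\infty$.
\end{Ass}

Let $\Loc^m:=\sum_{j=1}^m\un_{\{X_j=e^*\}}$ be the local time of $e^*$. For $j\geq1$, let $T^j$ be the time of the $j$-th visit to $e^*$ and $\tau^j:=T^j+1$, with $T^0=\tau^0=0$.

We now define the objects appearing in the limits. Let $W_\infty$ be the limit of the martingale $(W_n)$. Let $(S_j)_{j\ge0}$ be the random walk started at $0$ whose step distribution is given by
\begin{equation}\label{mto}
\Eb[f(S_1)]=\Eb\Big[\sum_{|x|=1}w_xf(V(x))\Big],\qquad f\ge0 .
\end{equation}
Its drift is $-\psi'(1)>0$, so the perpetuity $Q:=\sum_{j\ge0}\ee^{-S_j}$ is finite. Put
\[
C_\infty:=\Eb[Q^{-2}]\qquad\text{and, if }\kappa>2,\qquad c_0:=\frac{1}{1-\ee^{\psi(2)}}\,\Eb\Big[\sum_{|x|=|y|=1,\ x\ne y}w_xw_y\Big].
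\]
Let $N_x$ be the number of steps from $x^*$ to $x$ up to time $\tau^1$, and let $Z$ be the cardinal of
\[
\mathcal Z:=\{x\in\T\setminus\{e\};\ N_x=1\text{ and }N_z\ge2\text{ for all }e<z<x\}.
\]
For $\kappa\le2$, the results of \cite{Kag} are expressed with the constant
\begin{equation}\label{ck}
c_\kappa:=\lim_{m\to\infty}m^\kappa\,\P(Z>m)\in(0,\infty),
\end{equation}
whose existence is due to L.~de Raphélis \cite{dR}.

If $\kappa\ge2$, let $Y$ be a standard Brownian motion. If $\kappa<2$, let $Y$ be the Lévy process without positive jumps such that $\mathtt E[\ee^{\lambda Y_t}]=\ee^{t\lambda^\kappa}$ for $\lambda\ge0$. In both cases $Y$ is independent of $\Env$, and
\[
S(t,Y):=\sup_{s\le t}Y_s,\qquad \tau_\alpha(Y):=\inf\{t\ge0;\ Y_t>\alpha\}.
\]
The next two statements are Theorems 1.1 and 1.2 of \cite{Kag}.

\begin{theo}\label{ThL}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and for $u>1$ let
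\[
b(u):=\begin{cases}
(c_0u)^{1/2}&\text{if }\kappa>2,\\
(C_\infty c_2\,u\log u\,/2)^{1/2}&\text{if }\kappa=2,\\
(C_\infty c_\kappa|\Gamma(1-\kappa)|\,u/2)^{1/\kappa}&\text{if }\kappa\in(1,2).
\end{cases}
\]
Then
\[
\Big(\frac{\Loc^{\lfloor tn\rfloor}}{b(n)};\ t\ge0\Big)\underset{n\to\infty}{\longrightarrow}\Big(\frac{S(t,Y)}{W_\infty};\ t\ge0\Big)
\]
in law in the Skorokhod space $D([0,\infty))$, both under $\P^\Env$ for $\Pb^*$-almost every $\Env$ and under $\P^*$.
\end{theo}

\begin{theo}\label{ThT}
Under the same assumptions and in the same two senses,
\[
\Big(\frac{T^{\lfloor\alpha n\rfloor}}{\kappa_n};\ \alpha\ge0\Big)\underset{n\to\infty}{\longrightarrow}\big(\theta\,W_\infty^\gamma\,\tau_\alpha(Y);\ \alpha\ge0\big),
\]
where
\begin{enumerate}[(i)]
\item $\kappa_n=n^2$ and $\theta=1/c_0$ if $\kappa>2$;
\item $\kappa_n=n^2/\log n$ and $\theta=1/(C_\infty c_2)$ if $\kappa=2$;
\item $\kappa_n=n^\kappa$ and $\theta=2/(C_\infty c_\kappa|\Gamma(1-\kappa)|)$ if $\kappa\in(1,2)$.
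\end{enumerate}
\end{theo}

\noindent As in \cite{Kag}, the convergence of return times and local times is joint, see \eqref{joint}. We do not revisit the results of that paper on the range and on the return probability.

\subsection{The Laplace transform of one excursion}

Under $\P^\Env$, the increments of $(\tau^j)$ are i.i.d. Both theorems therefore depend only on the behaviour as $\eps\to0$ of
\[
\beta_\eps:=1-\E^\Env\big[(1-\eps)^{\tau^1/2}\big]\qquad\text{and}\qquad a_\eps:=\Eb[\beta_\eps],\qquad \eps\in(0,1].
\]
By recurrence, $\beta_\eps\to0$ almost surely and $a_\eps\to0$.

If $F$ is a function of the environment, we write $F(x)$ for the same function of the subtree rooted at $x$, with potential $V-V(x)$. Given the first $n$ generations, the variables $F(x)$, $|x|=n$, are independent copies of $F$. Define
\[
D:=\Eb\Big[W_\infty^\gamma-\sum_{|x|=1}\big(w_xW_\infty(x)\big)^\gamma\Big]
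\]
and, if $\kappa\le 2$,
\[
d_\kappa:=\frac{\Gamma(\kappa)}{\psi'(\kappa)}\,\Eb\big[Q^{\kappa-1}-(Q-1)^{\kappa-1}\big]\,D .
\]

\begin{prop}\label{Prop}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold.
\begin{enumerate}[(i)]
\item $\Pb$-almost surely, $\beta_\eps/a_\eps\to W_\infty$ as $\eps\to0$. Moreover, $\sup_\eps\beta_\eps/a_\eps$ is integrable, $\Eb[W_\infty]=1$ and $\Pb^*(W_\infty>0)=1$.
\item We have $D\in(0,\infty)$ and, as $\eps\to0$,
\[
\eps\sim\begin{cases}
c_0\,a_\eps^2&\text{if }\kappa>2,\\
d_2\,a_\eps^2\log(1/a_\eps)&\text{if }\kappa=2,\\
d_\kappa|\Gamma(1-\kappa)|\,a_\eps^\kappa&\text{if }\kappa\in(1,2).
\end{cases}
\]
\item If $\kappa\le2$, then $d_\kappa=C_\infty c_\kappa$.
\end{enumerate}
\end{prop}

The idea of studying the local time through $\beta_\eps$ and its recursive equation is due to Y.~Hu \cite{Hu}. He obtained the convergence in (i) and the case $\kappa>2$ of (ii), both of which we reprove. For $\kappa\le2$, his comparison inequalities determine $a_\eps$ only up to multiplicative constants, and P.~Rousselin \cite{Rou} met the same obstacle for the effective conductance.

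A.~Kagan \cite{Kag} took another route. He cuts the trace of the walk near generation $(\log n)^2$ into a multi-type forest and counts its trees by truncated second moment estimates. He then proves an invariance principle for such forests, and finally passes from the annealed law to the quenched one. For $\kappa\le 2$ the invariance principle rests on the tail estimate \eqref{ck}, which is the main technical result of \cite{dR}.

None of these steps is needed here. The new ingredient is the identity of Lemma \ref{LemId}, which reduces (ii) to the classical tail estimate for $Q$. Parts (i) and (ii) prove both theorems with the explicit constant $d_\kappa$ in place of $C_\infty c_\kappa$, without any use of \eqref{ck}. Part (iii) only checks that our constant is the one in \cite{Kag}. It relies on the description of the edge local times by E.~Aïdékon and L.~de Raphélis \cite{AdR}, and we include proofs of what we borrow from it.

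\section{Proofs of the main results}

We first list the classical results used in the paper, then deduce both theorems from Proposition \ref{Prop}.

\subsection{Preliminary results}

\begin{Fact}[B.~von Bahr and C.-G.~Esseen \cite{vBE}]\label{FvBE}
If $p\in[1,2]$ and $\eta_1,\dots,\eta_k$ are independent and centred, then $\Eb[|\sum_i\eta_i|^p]\le2\sum_i\Eb[|\eta_i|^p]$.
\end{Fact}

\begin{Fact}[H.~Kesten \cite{Kes}; C.~Goldie \cite{Gol}, Theorem 4.1]\label{FKG}
Let $M>0$ be a random variable such that $\log M$ is non-arithmetic and, for some $s>0$, $\Eb[M^s]=1$ and $\Eb[M^s\log^+M]<\infty$. If $R$ is independent of $M$ and has the law of $1+MR$, then
\[
\lim_{t\to\infty}t^s\,\Pb(R>t)=\frac{\Eb[R^s-(R-1)^s]}{s\,\Eb[M^s\log M]}\in(0,\infty).
\]
\end{Fact}

\begin{Fact}[A.~Skorokhod, see \cite{Kal}, Theorem 16.14]\label{FSko}
For each $n$, let $(\Sigma^n_j)_{j\ge0}$ be a real random walk started at $0$. Let $v_n\to\infty$ be integers and $\Sigma$ a Lévy process. If $\Sigma^n_{v_n}\to\Sigma_1$ in law, then $(\Sigma^n_{\lfloor\alpha v_n\rfloor};\ \alpha\ge0)\to\Sigma$ in law in $D([0,\infty))$.
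\end{Fact}

\begin{Fact}[\cite{Ber}, Chapter VII, Theorem 1]\label{FLevy}
The process $(\tau_\alpha(Y);\ \alpha\ge0)$ is a stable subordinator of index $1/\gamma$. Precisely, $\mathtt E[\ee^{-\lambda\tau_\alpha(Y)}]=\ee^{-\alpha\phi(\lambda)}$, where $\phi(\lambda)=(2\lambda)^{1/2}$ if $\kappa\ge2$ and $\phi(\lambda)=\lambda^{1/\kappa}$ if $\kappa<2$.
\end{Fact}

\noindent In particular, this process is strictly increasing and unbounded, and its inverse is the continuous process $S(\cdot,Y)$.

\subsection{Proofs of Theorem \ref{ThL} and Theorem \ref{ThT}}

\begin{proof}
It suffices to prove the quenched statements, since the annealed ones follow by integrating with respect to $\Pb^*$.

Fix $\lambda>0$ and take $\eps=1-\ee^{-2\lambda/u}$, so that $\eps\sim2\lambda/u$ as $u\to\infty$. Parts (ii) and (iii) of Proposition \ref{Prop} give $b(u)a_\eps\to\phi(\lambda)$. (When $\kappa=2$, note that (ii) implies $\log(1/a_\eps)\sim\frac12\log u$.) By part (i), for $\Pb^*$-almost every $\Env$, we have $W_\infty>0$ and
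\begin{equation}\label{lap}
b(u)\big(1-\E^\Env[\ee^{-\lambda\tau^1/u}]\big)=b(u)\beta_\eps\underset{u\to\infty}{\longrightarrow}W_\infty\,\phi(\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}
Fix such an environment. Let $u_n\to\infty$, and let $v_n$ be integers with $v_n/b(u_n)\to c\in(0,\infty)$. By the strong Markov property, $(\tau^j)_{j\ge0}$ is a random walk, so \eqref{lap} gives
\[
\E^\Env[\ee^{-\lambda\tau^{v_n}/u_n}]=\E^\Env[\ee^{-\lambda\tau^1/u_n}]^{v_n}\longrightarrow\ee^{-cW_\infty\phi(\lambda)} .
\]
Since $|T^j-\tau^j|\le1$, Facts \ref{FSko} and \ref{FLevy} show that $(T^{\lfloor\alpha v_n\rfloor}/u_n)_{\alpha\ge0}$ converges in law to $(\tau_{cW_\infty\alpha}(Y))_{\alpha\ge0}$. Next,
\[
\frac{\Loc^{\lfloor tu_n\rfloor}+1}{v_n}=\inf\Big\{\alpha\ge0;\ \frac{T^{\lfloor\alpha v_n\rfloor}}{u_n}>t\Big\}.
\]
If non-decreasing functions converge in $D([0,\infty))$ to a strictly increasing unbounded function, then their inverses converge pointwise. The inverses are monotone and their limit is continuous, so this convergence is locally uniform. The continuous mapping theorem thus yields, in law in $D([0,\infty))^2$,
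\begin{equation}\label{joint}
\Big(\Big(\frac{T^{\lfloor\alpha v_n\rfloor}}{u_n}\Big)_{\alpha\ge0},\Big(\frac{\Loc^{\lfloor tu_n\rfloor}}{v_n}\Big)_{t\ge0}\Big)\longrightarrow
\Big(\big(\tau_{cW_\infty\alpha}(Y)\big)_{\alpha\ge0},\Big(\frac{S(t,Y)}{cW_\infty}\Big)_{t\ge0}\Big).
\end{equation}
Taking $u_n=n$, $v_n=\lfloor b(n)\rfloor$ and $c=1$ proves Theorem \ref{ThL}. For Theorem \ref{ThT}, take $u_n=\kappa_n$ and $v_n=n$. Then $c^\gamma=\theta$, and by scaling the first limit in \eqref{joint} has the law of $((cW_\infty)^\gamma\tau_\alpha(Y))_{\alpha\ge0}$.
\end{proof}

\section{Proof of Proposition \ref{Prop}}

We often drop the index $\eps$. The letter $C$ denotes constants depending only on the law of $\mathcal P$, and $\|\cdot\|_p$ is the norm of $L^p(\Pb)$. Put
\[
\xi:=\beta/a\qquad\text{and}\qquad U:=\sum_{|x|=1}w_x\beta(x).
\]
With probability $1/(1+W_1)$, the first step of $\X$ goes to $e^*$, and then $\tau^1=2$. With probability $w_x/(1+W_1)$, it goes to a child $x$. In that case the walk is back at $e$ after a total time distributed as $\tau^1$ in the subtree of $x$, and it starts afresh. Hence $(1+W_1)(1-\beta)=1-\eps+(W_1-U)(1-\beta)$. This is the recursion of \cite{Hu}:
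\begin{equation}\label{rec}
\beta=\frac{\eps+U}{1+U},\qquad\text{that is,}\qquad\beta=U+\eps-\beta U .
\end{equation}
In particular $\eps\le\beta\le\eps+U$. Since $\Eb[U]=a$, we also get $\Eb[\beta U]=\eps$.

We will use the following bound twice. If $F\ge0$ is a function of the environment and $p\in(1,\gamma]$, then
\begin{equation}\label{cross}
\Eb\Big[\sum_{|x|=1}w_xF(x)\Big(\sum_{|y|=1,\,y\ne x}w_yF(y)\Big)^{p-1}\Big]\le\Eb[W_1^p]\,\Eb[F]^p .
\end{equation}
Indeed, given the first generation, $F(x)$ is independent of the inner sum. By Jensen's inequality, the conditional moment of order $p-1$ of that sum is at most $(W_1\Eb[F])^{p-1}$. Bounds of this type are standard, see J.~Neveu \cite{Nev} and P.~Jelenkovi\'c and M.~Olvera-Cravioto \cite{JO}.

\subsection{Convergence of $\beta_\eps/a_\eps$}

\begin{proof}[Proof of Proposition \ref{Prop} (i)]
Let $p:=(1+\gamma)/2$ and $\rho:=\ee^{\psi(p)/p}$. As $1<p<\kappa$, we have $\rho<1$. Write $U^p=\sum_{|x|=1}w_x\beta(x)U^{p-1}$. The subadditivity of $t\mapsto t^{p-1}$ and \eqref{cross} give $\Eb[U^p]\le\rho^p\Eb[\beta^p]+a^p\Eb[W_1^p]$. Since $\eps\le a$,
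\[
\|\beta\|_p\le a+\|U\|_p\le\rho\|\beta\|_p+Ca .
\]
As $\beta\le1$, it follows that $\|\beta\|_p+\|U\|_p\le Ca$. By Hölder's inequality, $\eps=\Eb[\beta U]\le\Eb[\beta^{p-1}U]\le Ca^p$. We have shown that
\[
\|\xi\|_p\le C\qquad\text{and}\qquad\eps/a\le C\eps^{1-1/p}.
\]

Let $r:=\eps-\beta U$, so that $\|r\|_1\le2\eps$. Iterating \eqref{rec} over $n$ generations gives
\[
\xi-W_n=\frac1a\sum_{|x|<n}w_xr(x)+\sum_{|x|=n}w_x\big(\xi(x)-1\big).
\]
The first term has $L^1$ norm at most $2n\eps/a$. By Fact \ref{FvBE}, applied given the first $n$ generations, the second has $p$-th moment at most $2\rho^{np}\|\xi-1\|_p^p$. Therefore
\begin{equation}\label{rate}
\|\xi_\eps-W_n\|_1\le C\big(n\eps^{1-1/p}+\rho^n\big).
\end{equation}
Letting $\eps\to0$ shows that $\|W_n-W_m\|_1\le C(\rho^n+\rho^m)$, whence $\|W_n-W_\infty\|_1\le C\rho^n$. Taking $n=1+\lfloor\log(1/\eps)\rfloor$ in \eqref{rate}, we find $\delta>0$ such that $\|\xi_\eps-W_\infty\|_1\le C\eps^\delta$.

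Let $\eps_k:=k^{-2/\delta}$ for $k\ge1$. Then $\sum_k|\xi_{\eps_k}-W_\infty|$ is integrable. Hence $\xi_{\eps_k}\to W_\infty$ almost surely and $\sup_k\xi_{\eps_k}$ is integrable. Since $\tau^1/2\ge1$, both $\beta_\eps$ and $a_\eps$ are increasing concave functions of $\eps$ which vanish at $0$. Consequently
\[
\frac{\eps_{k+1}}{\eps_k}\le\frac{\xi_\eps}{\xi_{\eps_k}}\le\frac{\eps_k}{\eps_{k+1}}\qquad\text{for }\eps\in[\eps_{k+1},\eps_k].
\]
As $\eps_k/\eps_{k+1}\to1$, we conclude that $\xi_\eps\to W_\infty$ almost surely and that $\bar\xi:=\sup_\eps\xi_\eps$ is integrable. In particular $\Eb[W_\infty]=1$.

Finally, $W_\infty=\sum_{|x|=1}w_xW_\infty(x)$, so $\Pb(W_\infty=0)$ is a fixed point of the generating function of $N$. Being smaller than $1$, it is the extinction probability. Thus $\Pb^*(W_\infty>0)=1$.
\end{proof}

\subsection{An exact identity and the equivalent of $a_\eps$}

Write $Q=1+MQ'$, where $M:=\ee^{-S_1}$ and $Q'$ is a copy of $Q$ independent of $M$. For $u\ge0$, define the deterministic functions
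\[
h(u):=\Eb\Big[\frac{u}{1+u(Q-1)}\Big]\qquad\text{and}\qquad q(u):=\Eb\Big[\frac{uQ}{1+uQ}\Big].
\]
The function $h$ is chosen so that, on average, the non-linearity of \eqref{rec} cancels along any single line of descent. Only the interaction between siblings remains.

\begin{lemm}\label{LemId}
For every $\eps\in(0,1]$,
\begin{equation}\label{id}
\Eb\Big[h\Big(\frac{\eps+U}{1+U}\Big)-h\Big(\frac{U}{1+U}\Big)\Big]
=\Eb\Big[\sum_{|x|=1}w_x\beta(x)\Big(q(U)-q\big(w_x\beta(x)\big)\Big)\Big].
\end{equation}
\end{lemm}

\begin{proof}
Let $f(u):=u-uq(u)=\Eb[u/(1+uQ)]$. By direct substitution, $h(u/(1+u))=f(u)$. By \eqref{mto},
\[
\Eb\Big[\sum_{|x|=1}f(w_xu)\Big]=\Eb\Big[\frac{u}{1+uMQ'}\Big]=h(u).
\]
Given the first generation, each $\beta(x)$ has the law of $\beta$, so $\Eb[h(\beta)]=\Eb[\sum_{|x|=1}f(w_x\beta(x))]$. By \eqref{rec}, the left-hand side of \eqref{id} is therefore $\Eb[\sum_{|x|=1}f(w_x\beta(x))-f(U)]$. Substituting $f(u)=u-uq(u)$, the linear terms cancel and we obtain the right-hand side.
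\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop} (ii)]
We first describe $q$ near $0$. By \eqref{mto}, $\Eb[M^s]=\ee^{\psi(1+s)}$. If $\kappa>2$, this gives $\Eb[Q]=1/(1-\ee^{\psi(2)})<\infty$. If $\kappa\le2$, Assumptions \ref{A2} and \ref{A3} allow us to apply Fact \ref{FKG} with $s=\kappa-1$:
\[
\Pb(Q>t)\underset{t\to\infty}{\sim}Kt^{1-\kappa},\qquad K:=\frac{\Eb[Q^{\kappa-1}-(Q-1)^{\kappa-1}]}{(\kappa-1)\psi'(\kappa)} .
\]
Now $q(u)=u\int_0^\infty\Pb(Q>t)(1+ut)^{-2}\,dt$, and $\int_0^\infty t^{1-\kappa}(1+t)^{-2}\,dt=\Gamma(\kappa)\Gamma(2-\kappa)$ for $\kappa<2$. Hence, as $u\to0$,
\begin{equation}\label{q}
q(u)\sim\begin{cases}
\Eb[Q]\,u&\text{if }\kappa>2,\\
K\,u\log(1/u)&\text{if }\kappa=2,\\
K\,\Gamma(\kappa)\Gamma(2-\kappa)\,u^{\kappa-1}&\text{if }\kappa<2 .
\end{cases}
\end{equation}
In all cases $q(uy)/q(u)\to y^{\gamma-1}$ as $u\to0$, and by monotonicity this holds locally uniformly in $y\in[0,\infty)$. The function $q$ is concave with $q(0)=0$, hence subadditive. Moreover,
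\begin{equation}\label{dom}
\frac{q(uy)}{q(u)}\le C(1+y^{\gamma-1})\qquad\text{for all }u\in(0,1],\ y\ge0 .
\end{equation}
For $\gamma=2$ this follows from concavity. For $\gamma<2$ it holds because $q(v)/v^{\gamma-1}$ is bounded on $(0,\infty)$ and bounded away from $0$ on $(0,1]$.

We now let $\eps\to0$ in \eqref{id}. On the left, the two arguments of $h$ differ by $\eps/(1+U)$, and $U\to0$ almost surely. The derivative $h'(u)=\Eb[(1+u(Q-1))^{-2}]$ lies in $[0,1]$ and tends to $1$ as $u\to0$. By bounded convergence, the left-hand side is equivalent to $\eps$.

The right-hand side, divided by $aq(a)$, is the expectation of
\[
\sum_{|x|=1}w_x\xi(x)\,\frac{q\big(a\sum_{|y|=1}w_y\xi(y)\big)-q\big(aw_x\xi(x)\big)}{q(a)} .
\]
By part (i), this finite sum tends almost surely to $W_\infty^\gamma-\sum_{|x|=1}(w_xW_\infty(x))^\gamma$. It is non-negative and, by subadditivity and \eqref{dom}, at most
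\[
C\sum_{|x|=1}w_x\bar\xi(x)\Big(1+\Big(\sum_{|y|=1,\,y\ne x}w_y\bar\xi(y)\Big)^{\gamma-1}\Big).
\]
This bound is integrable by \eqref{cross} with $p=\gamma$ and $F=\bar\xi$. By dominated convergence, $D<\infty$ and
\begin{equation}\label{main}
\frac{\eps}{a_\eps\,q(a_\eps)}\underset{\eps\to0}{\longrightarrow}D .
\end{equation}
The variable whose mean defines $D$ is positive as soon as two children of the root satisfy $W_\infty(x)>0$. This event has positive probability, so $D>0$.

It remains to insert \eqref{q} into \eqref{main}. If $\kappa>2$, expanding the square gives $D=\Eb[\sum_{|x|=|y|=1,\,x\ne y}w_xw_y]$, so $D\,\Eb[Q]=c_0$. If $\kappa\le2$, then $d_\kappa=(\kappa-1)\Gamma(\kappa)KD$, and for $\kappa<2$ we have $\Gamma(2-\kappa)=(\kappa-1)|\Gamma(1-\kappa)|$. This gives the three equivalents.
\end{proof}

\subsection{Identification of the constant}

We use the following observation from \cite{AdR}: under $\P$, the vertices visited up to $\tau^1$, with types $N_x$, form a multi-type Galton-Watson tree whose root has type $1$. To see it, generate the walk by attaching to each vertex $x$ a list of moves out of $x$, all moves being independent given $\Env$. If $N_x=k$ and $y$ is a child of $x$, then $N_y$ is the number of moves to $y$ that precede the $k$-th move to $x^*$ in this list. Under $\P$, the pairs formed by the list at $x$ and the displacements of the children of $x$ are i.i.d., which proves the claim. It also shows that, given $\Env$ and $N_x=k$, the generating function of $N_y$ is $g_{w_y/w_x}(s)^k$, where
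\[
g_w(s):=\frac1{1+w(1-s)} .
\]
Let $H:=1+\sum_{x\ne e}N_x\un_{\{N_z\ge2\text{ for all }e<z\le x\}}$. The next lemma and the Markov chain in its proof come from \cite[Section 6]{AdR}.

\begin{lemm}\label{LemMeans}
$\E[Z]=1$ and $\E[H]=1/C_\infty$.
\end{lemm}

\begin{proof}
For $k,l\ge1$, let $m(k,l)$ be the mean number of children of type $l$ of a vertex of type $k$, and let $P(k,l):=l\,m(k,l)/k>0$. Since $g_w'=wg_w^2$, \eqref{mto} gives
\[
\sum_{l\ge1}P(k,l)s^{l-1}=\Eb\Big[\sum_{|x|=1}w_x\,g_{w_x}(s)^{k+1}\Big]=\Eb\big[g_M(s)^{k+1}\big].
\]
Taking $s=1$ shows that $P$ is an irreducible transition matrix. Define a probability $\pi$ by $\sum_{k\ge1}\pi_ks^{k-1}=\Eb[g_{Q-1}(s)^2]$. The identity $g_w(s)\,g_v(g_w(s))=g_{w(1+v)}(s)$ yields
\[
\sum_{l\ge1}(\pi P)_ls^{l-1}=\Eb\big[g_M(s)^2\,g_{Q'-1}(g_M(s))^2\big]=\Eb\big[g_{MQ'}(s)^2\big].
\]
As $MQ'=Q-1$, the probability $\pi$ is invariant. Moreover $\pi_1=\Eb[Q^{-2}]=C_\infty$. For the chain started at $1$, the return time $\sigma$ to $1$ is thus finite, with mean $1/C_\infty$.

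With $k_0=1$, the mean number of vertices of generation $n$ whose ancestral line carries the types $k_0,k_1,\dots,k_n$ is $\prod_im(k_{i-1},k_i)=k_n^{-1}\prod_iP(k_{i-1},k_i)$. Summing over the relevant sequences of types,
\[
\E[Z]=\sum_{n\ge1}\mathtt P(\sigma=n)=1,\qquad\E[H]=1+\sum_{n\ge1}\mathtt P(\sigma>n)=\frac1{C_\infty}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop} (iii)]
Up to time $\tau^1$, each edge is crossed equally often in both directions, so
\[
\frac{\tau^1}2=\sum_{x\in\T}N_x=H+\sum_{x\in\mathcal Z}\ \sum_{y\ge x}N_y .
\]
By the branching property, under $\P$ and given $(H,Z)$, the $Z$ inner sums are independent copies of $\tau^1/2$. (X.~Chen and L.~de Raphélis \cite{CdR} decompose $\max_xN_x$ in the same way.) Hence $1-a=\E[(1-\eps)^H(1-a)^Z]$. Put $\Phi(u):=\E[(1-u)^Z]-1+u$. By dominated convergence and Lemma \ref{LemMeans},
\begin{equation}\label{Phi}
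\Phi(a_\eps)=\E\big[\big(1-(1-\eps)^H\big)(1-a_\eps)^Z\big]\underset{\eps\to0}{\sim}\frac{\eps}{C_\infty}.
\end{equation}
On the other hand, since $\E[Z]=1$, summing two geometric series gives
\[
\Phi(u)=u^2\sum_{j\ge0}(1-u)^j\sum_{m>j}\P(Z>m).
\]
By the definition \eqref{ck} of $c_\kappa$, the inner sum is equivalent to $c_\kappa j^{1-\kappa}/(\kappa-1)$. Thus, as $u\to0$, we have $\Phi(u)\sim c_2u^2\log(1/u)$ if $\kappa=2$ and $\Phi(u)\sim c_\kappa|\Gamma(1-\kappa)|u^\kappa$ if $\kappa<2$. Comparing \eqref{Phi} with part (ii), we get $d_\kappa=C_\infty c_\kappa$.
\end{proof}

\begin{remark}[On the existence of $c_\kappa$]
For $\kappa<2$, the last step can be reversed, which reproves \eqref{ck}. Indeed, $a_\eps$ is continuous in $\eps$, so \eqref{Phi} and part (ii) give $\Phi(u)\sim d_\kappa|\Gamma(1-\kappa)|u^\kappa/C_\infty$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} then give $m^\kappa\P(Z>m)\to d_\kappa/C_\infty$. For $\kappa=2$ we do not reprove that the limit \eqref{ck} exists. Its existence is needed only to write the constant $d_2=\Eb[\sum_{|x|=|y|=1,\,x\ne y}w_xw_y]/\psi'(2)$ as $C_\infty c_2$.
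\end{remark}

\end{document}
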